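\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{lemma}{\sc Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}[section]
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Pf}{\mathbb P}
\newcommand{\Ef}{\mathbb E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\si}{\sigma}
\newcommand{\vr}{\varrho}
\newcommand{\vrbar}{\bar\varrho}
\newcommand{\ybar}{\bar y}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Random average process]{A short proof of the fluctuation theorem
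for the random average process in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bal\'azs, Rassoul-Agha and Sepp\"al\"ainen proved that the height of the
one-dimensional random average process, observed near a characteristic,
has Gaussian fluctuations of order $n^{1/4}$. We give a short proof of
their theorem under its original hypotheses. The process is written as a
discrete heat equation driven by an orthogonal noise. The variances of
this noise solve a defective renewal equation, which shows that the noise
forgets the distant past. The height is therefore close in $L^2$ to a sum
of independent random variables, and the classical central and local limit
theorems finish the proof. Random walk in a random environment is not
used. The limits of its quenched mean processes come out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

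\subsection*{Fluctuations of the random average process}
In the random average process (RAP) each integer site carries a real
height, and at each time step every height is replaced by a random convex
combination of nearby heights. Ferrari and Fontes \cite{FF} introduced
the model and studied it from linear initial profiles. Bal\'azs,
Rassoul-Agha and Sepp\"al\"ainen \cite{BRS} treated independent initial
increments with slowly varying means and variances. They showed that over
times of order $n$, within distance of order $n^{1/2}$ from a
characteristic, the height fluctuates on the scale $n^{1/4}$, and they
identified the Gaussian limit. The purpose of this paper is to give a
simpler proof of that result, Theorem 2.1 of \cite{BRS}.

It helps to look first at an easier model. In Hammersley's {\sl harness
process} the weights are deterministic, and an i.i.d.\ noise is added
after each averaging step. The height is then a linear combination of
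initial increments and noise variables with {\sl deterministic}
coefficients. Sepp\"al\"ainen and Zhai \cite{SZ} used this representation
to obtain Gaussian limits of the same type.

For RAP the proof in \cite{BRS} works with {\sl random} coefficients,
namely the transition probabilities of a dual walk in a space-time random
environment. To control them it uses the quenched invariance principle of
\cite{RS}, a moderate deviation bound, and Green function asymptotics for
the difference of two walks in a common environment. The quenched mean of
the walk is handled by the martingale central limit theorem, which calls
for a law of large numbers for conditional variances. Joint limits at
several times come from a further induction.

\subsection*{Reduction to independent summands}
None of these steps is needed if RAP is regarded as a harness process
whose noise depends on the state. The argument has three parts.

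\medskip

(i) Split the weights into their mean and a centered remainder. The
remainder acts as a noise whose values are dependent but orthogonal. The
height again has deterministic coefficients.

\medskip

(ii) By orthogonality, the variances of the noise satisfy a closed renewal
equation. Parseval's identity shows that its kernel has mass $1-\beta<1$,
where $\beta$ is the constant that appears in the limit covariance. Hence
the noise remembers only the local mean slope and the recent weights.

\medskip

(iii) Cut time into strips of length about $n^{1/10}$. In each strip,
replace the noise by that of a process restarted from a straight line. By
(i) and (ii) the total error vanishes in $L^2$. The contributions of the
strips are now uniformly small, independent of each other, and independent
of the initial state.

\subsection*{Further relevant literature}
Each part has precedents. The representation in (i) is the one used for
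the harness process in \cite{SZ}. The covariance computations in Lemmas
\ref{zeta-lm} and \ref{w-lm} are standard, and our treatment of the initial
increments is that of \cite{BRS} with deterministic coefficients, as for
independent walks in Sepp\"al\"ainen's survey \cite{Sep}.

The closest relative of (ii) is in Sau's work \cite{Sau} on the
edge-averaging process on a torus. There second moments of gradients are
expanded in an iterated series obtained from the mild form of the
equation. The Gaussian limit is then derived from a law of large numbers
for quadratic variations, proved with a Poincar\'e inequality. For walks
in a space-time environment, Bernabei \cite{Ber} and Boldrighini and
Pellegrinotti \cite{BP} obtained $n^{1/4}$ limits under small-noise
assumptions. The martingale property behind Lemma \ref{line-lm}(b) goes
back to \cite{FF}. Joseph, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS}
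identified $1/\beta$ as the second moment of the invariant density of the
environment seen from the walk. Dunlap and Gu \cite{DG} approximated the
quenched density of a continuum model by a Gaussian kernel times a
stationary field.

Part (iii) is a form of Bernstein's classical blocking method. Blocks in
time were used by Gu, Ryzhik and Zeitouni \cite{GRZ} for the random heat
equation in dimensions three and higher. Gaussian limits for other
stochastic flows have been proved by Yu \cite{Yu} and by Drillick and
Parekh \cite{DP}. What the present paper adds is the combination
(i)--(iii), by which one second moment identity gives the whole theorem.

\subsection*{Organization of the paper}
Section \ref{rap-sec} defines the model and states the results. Section
\ref{prelim-sec} contains three estimates for an ordinary random walk. The
renewal equation and its consequences are in Section \ref{noise-sec}, and
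the proofs are completed in Section \ref{pf-sec}.

\subsection*{Notation}
We write $\Nb=\{1,2,\dotsc\}$, $\Zb_+=\Nb\cup\{0\}$ and
$\Rb_+=[0,\infty)$. The symbols $\Pf$ and $\Ef$ refer to the joint law of
weights and initial states, while $P$ and $E$ refer to auxiliary random
walks and Gaussian processes. $B$ is standard Brownian motion,
$\varphi_\nu$ is the $\mathcal N(0,\nu)$ density, and $\id(x)=x$.
Constants $C$ may depend on the model and on fixed macroscopic parameters,
but not on $n$ or on lattice points.

\section{The random average process}\label{rap-sec}

Fix $M\in\Nb$. Let $u_\tau(x)=(u_\tau(x,j):|j|\le M)$, for
$(\tau,x)\in\Nb\times\Zb$, be independent copies of a random probability
vector $u=(u(j):|j|\le M)$. A height function $\si_0:\Zb\to\Rb$,
independent of these weights, evolves by
\be\label{dyn}
\si_\tau(x)=\sum_{|j|\le M}u_\tau(x,j)\,\si_{\tau-1}(x+j).
\ee
Put $p(j)=\Ef u(j)$. We assume that $p$ has {\sl span 1}, that is, its
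support is not contained in any set $x+h\Zb$ with an integer $h>1$. We
also assume
\be\label{ellipt}
\Pf\{\max_j u(j)<1\}>0.
\ee

The limit involves the constants
\[
V=-b=\sum_j jp(j),\qquad
\si_a^2=\sum_j(j-V)^2p(j),\qquad
\si_D^2=\Var\Bigl(\sum_j ju(j)\Bigr).
\]
Span 1 forces $\si_a^2>0$. With $\phi(\theta)=\sum_ju(j)e^{ij\theta}$, let
$\lambda(\theta)=\Ef|\phi(\theta)|^2$ and
$\bar\lambda(\theta)=|\Ef\phi(\theta)|^2$, and set
\be\label{def-beta}
\beta=\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{1-\lambda(\theta)}{1-\bar\lambda(\theta)}\,d\theta,
\qquad \kappa=\frac{\si_D^2}{\beta\si_a^2}.
\ee
If $u$ has two positive entries and $\theta/\pi$ is irrational, then
$|\phi(\theta)|<1$. So Jensen's inequality and \eqref{ellipt} give
$\bar\lambda\le\lambda<1$ almost everywhere, and therefore $0<\beta\le1$.

Now take a sequence of processes $\si^n_\tau$ with $\si^n_0(0)=0$. For each
$n$ the initial increments $\eta^n_0(i)=\si^n_0(i)-\si^n_0(i-1)$ are
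assumed independent, with
\be\label{init}
\Ef\eta^n_0(i)=\vr(i/n),\qquad \Var\eta^n_0(i)=v(i/n),\qquad
\sup_{n,i}\Ef|\eta^n_0(i)|^{2+\alpha}<\infty
\ee
for some $\alpha>0$. The functions $\vr$ and $v$ are bounded on $\Rb$, and
on each compact interval they are H\"older continuous with some exponent
greater than $1/2$.

Fix $\ybar\in\Rb$ and write $\vrbar=\vr(\ybar)$. For
$(t,r)\in\Rb_+\times\Rb$ define
\begin{align*}
x_n(t,r)&=\fl{n\ybar}+\fl{r\sqrt n\,}+\fl{ntb},\\
z_n(t,r)&=n^{-1/4}\bigl\{\si^n_{\fl{nt}}(x_n(t,r))-\si^n_0(x_n(0,r))\bigr\}.
\end{align*}
The covariance contributed by the dynamics is
\be\label{def-Gq}
\begin{split}
\Gamma_q((s,q),(t,r))
&=\frac\kappa2\int_{\si_a^2|t-s|}^{\si_a^2(t+s)}\varphi_\nu(q-r)\,d\nu\\
&=\frac{\si_D^2}{\beta}\int_0^{s\wedge t}
\varphi_{\si_a^2(s+t-2\nu)}(q-r)\,d\nu .
\end{split}
\ee
(The subscript of $\Gamma_q$ is only a label.) With
$f_{t,r}(x)=P\{r+\si_aB(t)>x\}-\ind\{r>x\}$, the covariance contributed by
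the initial state is
\be\label{def-G0}
\Gamma_0((s,q),(t,r))=\int_\Rb f_{s,q}(x)f_{t,r}(x)\,dx .
\ee
Cutting this integral at $q$ and $r$ gives the expression by which
$\Gamma_0$ is defined in \cite{BRS}.

\begin{theorem}[{\cite[Theorem 2.1]{BRS}}]\label{main-thm}
Under the assumptions of this section, as $n\to\infty$, the process $z_n$
converges in the sense of finite-dimensional distributions to the centered
Gaussian process $z$ on $\Rb_+\times\Rb$ with
\[
Ez(s,q)z(t,r)=\vr(\ybar)^2\,\Gamma_q((s,q),(t,r))
+v(\ybar)\,\Gamma_0((s,q),(t,r)).
\]
\end{theorem}

\begin{remark}
The assumptions on $\vr$ imply that for some $\gamma\in(\frac12,1)$,
\be\label{holder}
|\vr(y)-\vrbar|\le C\bigl(1\wedge|y-\ybar|\bigr)^\gamma
\qquad\text{for all }y\in\Rb.
\ee
This is all that the proof uses about $\vr$. About $v$ it uses only
boundedness and continuity at $\ybar$.
\end{remark}

The weights can also be read as an environment $\omega$ for random walks.
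The backward walk $X^{x,\tau}$ starts at $x$, and its $k$th step, when
taken from site $y$, has law $u_{\tau+1-k}(y)$. The forward walk $Z^x$
starts at $x$ and uses $u_k(y)$ instead. Let $E^\omega$ denote expectation
with the weights held fixed, and define
\begin{align*}
y_n(t,r)&=n^{-1/4}\bigl\{E^\omega
X^{\fl{ntb}+\fl{r\sqrt n},\,\fl{nt}}_{\fl{nt}}-\fl{r\sqrt n\,}\bigr\},\\
a_n(t,r)&=n^{-1/4}\bigl\{E^\omega Z^{\fl{r\sqrt n}}_{\fl{nt}}
-\fl{r\sqrt n\,}-\fl{nt}V\bigr\}.
\end{align*}
The next statement plays no part in the proof of Theorem \ref{main-thm}.

\begin{corollary}[{\cite[Theorems 3.2 and 3.4]{BRS}}]\label{rwre-cor}
The processes $y_n$ and $a_n$ converge in the sense of finite-dimensional
distributions to centered Gaussian processes. The limit covariances are
$\Gamma_q((s,q),(t,r))$ and $\Gamma_q((s\wedge t,q),(s\wedge t,r))$,
respectively.
\end{corollary}

\section{Random walk preliminaries}\label{prelim-sec}

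Let $S_k$ be the ordinary random walk with $S_0=0$ and step distribution
$p$, and let $p^k(y)=P\{S_k=y\}$. We quote two classical results
\cite[Sections 3.4 and 3.5]{Dur}.

The first is Lyapunov's form of the central limit theorem. For each $n$
let $U_{n,j}$ be finitely many independent centered variables. If
$\sum_jEU_{n,j}^2\to\nu\in[0,\infty)$ and
$\sum_jE|U_{n,j}|^{2+\alpha}\to0$ for some $\alpha>0$, then
$\sum_jU_{n,j}$ converges weakly to $\mathcal N(0,\nu)$. The second
condition follows from the first if $|U_{n,j}|\le\delta_n$ for constants
$\delta_n\to0$.

The second is the local limit theorem for an integer walk with span 1 and
finite variance:
\be\label{llt}
\lim_{k\to\infty}\;\sup_{y\in\Zb}\,\bigl|\sqrt k\,p^k(y)
-\varphi_{\si_a^2}\bigl((y-kV)/\sqrt k\,\bigr)\bigr|=0.
\ee
It implies
\be\label{p-bd}
\sum_yp^k(y)^2\le\max_yp^k(y)\le C(k+1)^{-1/2}\qquad(k\ge0).
\ee

This section is about two finitely supported deterministic arrays,
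\begin{align*}
\zeta^n_{t,r}(i)&=P\{x_n(t,r)+S_{\fl{nt}}\ge i\}-\ind\{x_n(0,r)\ge i\},\\
w^n_{t,r}(\tau,y)&=n^{-1/4}p^{\fl{nt}-\tau}(y-x_n(t,r))
\qquad(1\le\tau\le\fl{nt}),
\end{align*}
where $i,y\in\Zb$, and $w^n_{t,r}(\tau,y)=0$ for $\tau>\fl{nt}$. They will
be the coefficients of the initial increments and of the noise. Note that
\be\label{center}
x_n(t,r)+\fl{nt}V=n\ybar+r\sqrt n+O(1).
\ee

\begin{lemma}\label{zeta-lm}
Let $i_n(x)=\fl{n\ybar+x\sqrt n\,}$ and
$f^n_{t,r}(x)=\zeta^n_{t,r}(i_n(x))$. Then $f^n_{t,r}(x)\to f_{t,r}(x)$ for
$x\ne r$, and $|f^n_{t,r}(x)|\le C/(1+x^2)$ for all $x\in\Rb$. Moreover,
$|\sum_i\zeta^n_{t,r}(i)|\le C$.
\end{lemma}

\begin{proof}
The convergence follows from \eqref{center} and the central limit theorem.
The variable $W=\fl{ntb}+S_{\fl{nt}}$ satisfies $|EW|\le C$ and
$EW^2\le Cn$. Since $|\zeta^n_{t,r}(i)|\le P\{|W|\ge|i-x_n(0,r)|\}$,
Chebyshev's inequality gives the bound on $f^n_{t,r}$. Finally,
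$\sum_i\zeta^n_{t,r}(i)=EW$.
\end{proof}

\begin{lemma}\label{w-lm}
As $n\to\infty$,
\[
\sum_{\tau,y}w^n_{s,q}(\tau,y)\,w^n_{t,r}(\tau,y)\longrightarrow
\int_0^{s\wedge t}\varphi_{\si_a^2(s+t-2\nu)}(q-r)\,d\nu .
\]
\end{lemma}

\begin{proof}
We may assume $0<s\le t$. The sum equals $\int_0^sF_n(\nu)\,d\nu$, where,
with $\tau=\lceil n\nu\rceil$,
\[
F_n(\nu)=\sqrt n\,E\bigl[p^{\fl{nt}-\tau}
\bigl(x_n(s,q)-x_n(t,r)+S_{\fl{ns}-\tau}\bigr)\bigr]
\]
if $\tau\le\fl{ns}$, and $F_n(\nu)=0$ otherwise. For $0<\nu<s$, we get
from \eqref{llt}, \eqref{center} and the central limit theorem that
\[
F_n(\nu)\to E\varphi_{\si_a^2(t-\nu)}\bigl(q-r+\si_aB(s-\nu)\bigr)
=\varphi_{\si_a^2(s+t-2\nu)}(q-r).
\]
By \eqref{p-bd} and $\fl{nt}-\tau+2\ge n(t-\nu)$, we have
$F_n(\nu)\le C(t-\nu)^{-1/2}$. Dominated convergence applies.
\end{proof}

Next we set up the strips. Let $L=\lceil n^{1/10}\rceil$, and divide the
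time levels into {\sl strips} $\{jL+1,\dotsc,jL+L\}$, $j\in\Zb_+$. The
{\sl age} of level $\tau$ is its position $\ell(\tau)\in\{1,\dotsc,L\}$
within its strip. Fix $T$ larger than all macroscopic times under
consideration, and define
\[
G_n=\bigl\{(\tau,y)\in\Nb\times\Zb:\ \tau\le nT,\ \ \ell(\tau)>\sqrt L,\ \
|y+\tau V-n\ybar|\le n^{3/4}\bigr\}.
\]
These are the points near the characteristic that are not near the
beginning of a strip.

\begin{lemma}\label{good-lm}
For $t\le T$, $\;\sum_{(\tau,y)\notin G_n}w^n_{t,r}(\tau,y)^2\to0$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
Write $k=\fl{nt}-\tau$. On the levels of one given age, $k$ runs through an
arithmetic progression of step $L$ in $[0,nT]$. By \eqref{p-bd} these
levels contribute at most
\[
Cn^{-1/2}\sum_{0\le j\le nT/L}(jL+1)^{-1/2}\le C/L.
\]
So all ages up to $\sqrt L$ together contribute at most $CL^{-1/2}$.

If $|y+\tau V-n\ybar|>n^{3/4}$ and $n$ is large, then
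$|y-x_n(t,r)-kV|>n^{3/4}/2$ by \eqref{center}. By Chebyshev's inequality
such points contribute at most
\[
n^{-1/2}\sum_{0\le k\le nT}P\{|S_k-kV|>n^{3/4}/2\}^2\le Cn^{-1/2}.\qedhere
\]
\end{proof}

\section{Proofs for the noise}\label{noise-sec}

\subsection{The renewal equation}
For $g:\Zb\to\Rb$ put
\[
Ag(x)=\sum_jp(j)g(x+j),\qquad
K_\tau g(x)=\sum_j\bigl(u_\tau(x,j)-p(j)\bigr)g(x+j).
\]
The operator $K_\tau$ annihilates constants. Call
$\xi_\tau=K_\tau\si_{\tau-1}$ the {\sl noise} of the process $\si$. Then
\eqref{dyn} reads $\si_\tau=A\si_{\tau-1}+\xi_\tau$, and iteration gives
Duhamel's formula
\be\label{duhamel}
\si_\tau=A^\tau\si_0+\sum_{k=1}^{\tau}A^{\tau-k}\xi_k .
\ee
Let $\Fc_\tau$ be generated by the initial states and the weights on
levels $1,\dotsc,\tau$.

\begin{lemma}\label{orth-lm}
Suppose $g_\tau(x)\in L^2(\Fc_{\tau-1})$ for all
$(\tau,x)\in\Nb\times\Zb$. Then the variables $K_\tau g_\tau(x)$ are
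orthogonal to each other and to $L^2(\Fc_0)$. In particular they are
centered.
\end{lemma}

\begin{proof}
Condition on $\Fc_{\tau-1}$ and $\{u_\tau(y):y\ne x\}$. Then
$K_\tau g_\tau(x)$ has conditional mean zero, while every other member of
the family on levels $1,\dotsc,\tau$ is determined.
\end{proof}

The next lemma is the main point of the paper.

\begin{lemma}\label{renewal-lm}
There is a function $R\ge0$ on $\Zb_+\times\Zb$, depending only on the law
of $u$, such that $\sum_{k,y}R(k,y)=1/\beta$ and the following holds. For
every initial state with coordinates in $L^2(\Fc_0)$,
\be\label{renewal-sol}
\Ef[\xi_\tau(x)^2]=\sum_{k=0}^{\tau-1}\sum_yR(k,y)\,J_{\tau-k}(x+y),
\ee
where $J_\tau(x)=\Ef\bigl[(K_\tau A^{\tau-1}\si_0(x))^2\bigr]$.
\end{lemma}

\begin{proof}
Fix $(\tau,x)$. Apply $K_\tau$ to \eqref{duhamel} at time $\tau-1$:
\be\label{xi-exp}
\xi_\tau(x)=K_\tau A^{\tau-1}\si_0(x)
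+\sum_{k=1}^{\tau-1}\sum_yd(k,y)\,\xi_{\tau-k}(x+y),
\ee
where
\[
d(k,y)=\sum_j\bigl(u_\tau(x,j)-p(j)\bigr)\,p^{k-1}(y-j)\qquad(k\ge1).
\]
The vector $u_\tau(x)$ is independent of $\Fc_{\tau-1}$. Given this
vector, the $d(k,y)$ are constants and the first term on the right of
\eqref{xi-exp} is a fixed linear combination of values of $\si_0$. So by
Lemma \ref{orth-lm} all terms on the right are conditionally orthogonal.
With $c(k,y)=\Ef[d(k,y)^2]$, which does not depend on $(\tau,x)$, we obtain
\be\label{renewal}
\Ef[\xi_\tau(x)^2]=J_\tau(x)
+\sum_{k=1}^{\tau-1}\sum_yc(k,y)\,\Ef[\xi_{\tau-k}(x+y)^2].
\ee

The Fourier transform of $d(k,\cdot)$ is
$(\phi-\Ef\phi)(\Ef\phi)^{k-1}$, with $\phi$ computed from $u_\tau(x)$.
Also $\Ef|\phi-\Ef\phi|^2=\lambda-\bar\lambda$. By Parseval's identity and
\eqref{def-beta},
\[
\sum_{k\ge1}\sum_yc(k,y)
=\frac1{2\pi}\int_{-\pi}^\pi(\lambda-\bar\lambda)
\sum_{k\ge1}\bar\lambda^{k-1}\,d\theta
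=\frac1{2\pi}\int_{-\pi}^\pi
\frac{\lambda-\bar\lambda}{1-\bar\lambda}\,d\theta=1-\beta .
\]
Set $c(0,\cdot)=0$ and $R=\sum_{l\ge0}c^{*l}$, where the convolution is on
$\Zb_+\times\Zb$ and $c^{*0}$ is the unit mass at the origin. The total
mass of $R$ is $\sum_{l\ge0}(1-\beta)^l=1/\beta$. Iteration of
\eqref{renewal} stops after at most $\tau$ steps and gives
\eqref{renewal-sol}.
\end{proof}

\subsection{Loss of memory}
For $0\le k\le\tau$, let $h_{k,\tau}$ be the state at time $\tau$ of the
process started at time $k$ from the straight line $h_{k,k}=\id$. Its noise
\[
\chi_{k,\tau}=K_\tau h_{k,\tau-1}\qquad(\tau>k)
\]
is a function of the weights on levels $k+1,\dotsc,\tau$. Define
\[
m_l=\si_D^2\sum_{k=0}^{l-1}\sum_yR(k,y),\qquad\text{so that }\
m_l\nearrow\si_D^2/\beta\ \text{ as }l\to\infty.
\]

\begin{lemma}\label{line-lm}
For $0\le k\le k'<\tau$ and $x\in\Zb$,
\begin{itemize}
\item[(a)] $\Ef[\chi_{k,\tau}(x)^2]=m_{\tau-k}$,
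\item[(b)] $\Ef[(\chi_{k,\tau}(x)-\chi_{k',\tau}(x))^2]
=m_{\tau-k}-m_{\tau-k'}$,
\item[(c)] $|\chi_{k,\tau}(x)|\le2M(\tau-k)$.
\end{itemize}
\end{lemma}

\begin{proof}
By a shift of time we may take $k=0$.

(a) We have $A^l\id=\id+lV$ and $K_\tau\id(x)=\sum_jju_\tau(x,j)-V$. So
Lemma \ref{renewal-lm} applies with $J\equiv\si_D^2$.

(b) Let $Q=K_\tau(A+K_{\tau-1})\dotsm(A+K_{k'+1})$, so that
$\chi_{0,\tau}=Qh_{0,k'}$ and $\chi_{k',\tau}=Q\,\id$. The operator $Q$
annihilates constants and depends only on levels $k'+1,\dotsc,\tau$. The
function $h_{0,k'}$ is independent of these levels, and its mean is
$\id+k'V$. Hence $\chi_{k',\tau}(x)$ is the conditional expectation of
$\chi_{0,\tau}(x)$ given these levels. Now use (a) and Pythagoras' theorem.

(c) By induction $|h_{0,l}(y)-y|\le Ml$. Thus
$|h_{0,\tau-1}(x+j)-x|\le M\tau$ for $|j|\le M$. The coefficients
$u_\tau(x,j)-p(j)$ have sum zero and absolute sum at most 2.
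\end{proof}

Let $\xi^n$ be the noise of the process $\si^n$ of Theorem
\ref{main-thm}.

\begin{lemma}\label{memory-lm}
The quantity $\Ef[(\xi^n_\tau(x)-\vrbar\,\chi_{0,\tau}(x))^2]$ is bounded
over all $(n,\tau,x)$. As $n\to\infty$ it tends to zero uniformly over
$(\tau,x)\in G_n$.
\end{lemma}

\begin{proof}
By linearity, $\xi^n_\tau-\vrbar\,\chi_{0,\tau}$ is the noise of the
process started from $\si^n_0-\vrbar\,\id$. We estimate the function
$J=J^n$ of Lemma \ref{renewal-lm} for this initial state. As $K_\tau$
annihilates constants,
\[
|K_\tau g(x)|\le2\sum_{z:\,|z-x|\le M}|g(z)-g(z-1)|.
\]
For $g=A^{\tau-1}(\si^n_0-\vrbar\,\id)$ the increment $g(z)-g(z-1)$ equals
$\sum_ip^{\tau-1}(i)(\eta^n_0(z+i)-\vrbar)$. By independence its second
moment is
\[
\sum_ip^{\tau-1}(i)^2\,v\Bigl(\frac{z+i}n\Bigr)
+\Bigl(E\vr\Bigl(\frac{z+S_{\tau-1}}n\Bigr)-\vrbar\Bigr)^2 .
\]
Bound the first term by \eqref{p-bd}. For the second, use Jensen's
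inequality and the bound $|\vr(y)-\vrbar|^2\le C(1\wedge|y-\ybar|)$, which
follows from \eqref{holder}. The result is
\[
J^n_\tau(x)\le C\tau^{-1/2}
+C\Bigl(1\wedge\frac{|x+\tau V-n\ybar|+\sqrt\tau}{n}\Bigr).
\]
So $J^n$ is uniformly bounded. On $G_n$ we have $\sqrt L<\tau\le nT$ and
$|x+\tau V-n\ybar|\le n^{3/4}$. Hence for each fixed $(k,y)$,
\[
\sup_{(\tau,x)\in G_n}J^n_{\tau-k}(x+y)\longrightarrow0 .
\]
Since $R$ is summable, both claims follow from \eqref{renewal-sol}, the
second by dominated convergence.
\end{proof}

\section{Proofs for the random average process}\label{pf-sec}

\subsection{Separation of effects}
For integers $x$ and $x'$,
\[
\si^n_0(x)-\si^n_0(x')=\sum_i\bigl(\ind\{x\ge i\}-\ind\{x'\ge i\}\bigr)
\eta^n_0(i).
\]
Together with \eqref{duhamel} this gives $z_n=Y_n+H_n$, where
\[
Y_n(t,r)=n^{-1/4}\sum_i\zeta^n_{t,r}(i)\,\eta^n_0(i),\qquad
H_n(t,r)=\sum_{\tau,y}w^n_{t,r}(\tau,y)\,\xi^n_\tau(y).
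\]
Now restart from a straight line at the beginning of every strip. That is,
define
\[
\hat\xi^n_\tau=\chi_{\tau-\ell(\tau),\tau},\qquad
\hat H_n(t,r)=\sum_{\tau,y}w^n_{t,r}(\tau,y)\,\hat\xi^n_\tau(y).
\]

\begin{lemma}\label{replace-lm}
For $t\le T$, $\;H_n(t,r)-\vrbar\,\hat H_n(t,r)\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Lemma \ref{orth-lm} applies with
$g_\tau=\si^n_{\tau-1}-\vrbar\,h_{\tau-\ell(\tau),\tau-1}$. Hence the
second moment of the difference is
\[
\sum_{\tau,y}w^n_{t,r}(\tau,y)^2\;
\Ef\bigl[(\xi^n_\tau(y)-\vrbar\,\hat\xi^n_\tau(y))^2\bigr].
\]
By Lemma \ref{line-lm}(b) the expectation is at most
\[
2\,\Ef\bigl[(\xi^n_\tau(y)-\vrbar\,\chi_{0,\tau}(y))^2\bigr]
+2\vrbar^{\,2}\bigl(\si_D^2/\beta-m_{\ell(\tau)}\bigr).
\]
This is bounded and tends to zero uniformly on $G_n$, by Lemma
\ref{memory-lm} and because $\ell(\tau)>\sqrt L$ there. The sum of the
squared coefficients is bounded by Lemma \ref{w-lm}, and its part outside
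$G_n$ tends to zero by Lemma \ref{good-lm}.
\end{proof}

\subsection{Finite-dimensional convergence of $\hat H_n$ and $Y_n$}
Fix points $(t_1,r_1),\dotsc,(t_N,r_N)$ in $[0,T]\times\Rb$ and reals
$\theta_1,\dotsc,\theta_N$. By the Cram\'er--Wold device it is enough to
study the corresponding linear combinations.

\begin{lemma}\label{H-lm}
The finite-dimensional distributions of $\hat H_n$ converge to those of
the centered Gaussian process with covariance $\Gamma_q$.
\end{lemma}

\begin{proof}
By Lemmas \ref{orth-lm} and \ref{line-lm}(a),
\[
\Ef\hat H_n(s,q)\hat H_n(t,r)
=\sum_{\tau,y}w^n_{s,q}(\tau,y)\,w^n_{t,r}(\tau,y)\,m_{\ell(\tau)} .
\]
The terms outside $G_n$ are negligible by Lemma \ref{good-lm} and the
Cauchy--Schwarz inequality. On $G_n$, $m_{\ell(\tau)}\to\si_D^2/\beta$
uniformly. So by Lemma \ref{w-lm} and \eqref{def-Gq} the covariance tends
to $\Gamma_q((s,q),(t,r))$.

Write $\sum_k\theta_k\hat H_n(t_k,r_k)=\sum_jU_{n,j}$, where $U_{n,j}$
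collects the terms with $\tau$ in the $j$th strip. The variable $U_{n,j}$
is centered and depends only on the weights in that strip. Hence the
$U_{n,j}$ are independent. On each level
$\sum_yw^n_{t,r}(\tau,y)\le n^{-1/4}$, and
$|\hat\xi^n_\tau(y)|\le2ML$ by Lemma \ref{line-lm}(c). Therefore
\[
|U_{n,j}|\le CL^2n^{-1/4}\le Cn^{-1/20},
\]
and Lyapunov's theorem applies.
\end{proof}

\begin{lemma}\label{Y-lm}
The finite-dimensional distributions of $Y_n$ converge to those of the
centered Gaussian process with covariance $v(\ybar)\Gamma_0$.
\end{lemma}

\begin{proof}
We use Lemma \ref{zeta-lm}, the identity
$\sum_ig(i)=\sqrt n\int g(i_n(x))\,dx$, and the bound
$|i_n(x)/n-\ybar|\le(1+|x|)/\sqrt n$. By \eqref{holder},
\[
|\Ef Y_n(t,r)|\le Cn^{-1/4}
+Cn^{1/4-\gamma/2}\int_\Rb\frac{(1+|x|)^\gamma}{1+x^2}\,dx
\longrightarrow0,
\]
since $\frac12<\gamma<1$. By dominated convergence,
\begin{align*}
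\Cov\bigl(Y_n(s,q),Y_n(t,r)\bigr)
&=\int_\Rb f^n_{s,q}(x)f^n_{t,r}(x)\,v(i_n(x)/n)\,dx\\
&\longrightarrow v(\ybar)\,\Gamma_0((s,q),(t,r)).
\end{align*}
After centering, $\sum_k\theta_kY_n(t_k,r_k)$ is a sum over $i$ of
independent variables. By \eqref{init} their absolute moments of order
$2+\alpha$ add up to at most
\[
Cn^{-(2+\alpha)/4}\sum_k\sum_i|\zeta^n_{t_k,r_k}(i)|^{2+\alpha}
\le Cn^{-\alpha/4}.
\]
Again Lyapunov's theorem applies.
\end{proof}

\subsection{Proofs of Theorem \ref{main-thm} and Corollary \ref{rwre-cor}}

\begin{proof}[Proof of Theorem \ref{main-thm}]
By Lemma \ref{replace-lm} we may replace $z_n$ with
$Y_n+\vrbar\,\hat H_n$. The process $Y_n$ is a function of the initial
state and $\hat H_n$ is a function of the weights, so the two are
independent. By Lemmas \ref{H-lm} and \ref{Y-lm}, the finite-dimensional
limits of the sum are centered Gaussian with covariance
$\vrbar^{\,2}\Gamma_q+v(\ybar)\Gamma_0$.
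\end{proof}

\begin{proof}[Proof of Corollary \ref{rwre-cor}]
Take $\ybar=0$. Conditioning on the first step of the walk shows, by
induction on $l$, that $E^\omega X^{x,\tau}_l=h_{\tau-l,\tau}(x)$. So $y_n$
is the process $z_n$ for $\si^n_0=\id$, and Theorem \ref{main-thm} applies
with $\vr\equiv1$ and $v\equiv0$.

For $a_n$, reverse the order of the levels $1,\dotsc,\fl{nT}$ and translate
space by $\fl{nTb}$. This preserves the law of the weights and turns
forward walks into backward walks from level $\fl{nT}$. Put
$k(t)=\fl{nT}-\fl{nt}$. By \eqref{duhamel} for the process started at time
$k(t)$, the family $\{a_n(t,r):t\le T,\ r\in\Rb\}$ has the joint law of
\[
\sum_{\tau>k(t)}\sum_yw^n_{T,r}(\tau,y)\,\chi_{k(t),\tau}(y).
\]
By Lemma \ref{line-lm}(b),
\[
\Ef\bigl[(\chi_{k(t),\tau}(y)-\hat\xi^n_\tau(y))^2\bigr]
=|m_{\tau-k(t)}-m_{\ell(\tau)}|.
\]
This is bounded, and tends to zero uniformly on the part of $G_n$ where
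$\tau>k(t)+L$. The squared coefficients on the levels
$k(t)<\tau\le k(t)+L$ add up to at most $Ln^{-1/2}$. Thus, as in Lemma
\ref{replace-lm}, replacing $\chi_{k(t),\tau}$ with $\hat\xi^n_\tau$ causes
an error that vanishes in $L^2$.

The proof of Lemma \ref{H-lm} now applies to the coefficients
$w^n_{T,r}(\tau,y)\ind\{\tau>k(t)\}$. The indicators only restrict the
range of integration in the proof of Lemma \ref{w-lm}. The limit covariance
is therefore
\[
\frac{\si_D^2}\beta\int_{T-s\wedge t}^T
\varphi_{2\si_a^2(T-\nu)}(q-r)\,d\nu
=\Gamma_q((s\wedge t,q),(s\wedge t,r)).\qedhere
\]
\end{proof}

\end{document}
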